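# Zhelobenko operators are conjugation by a root vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Ogievetsky proved that the Zhelobenko operators are automorphisms of the Mickelsson algebra and satisfy the braid relations. We give a short proof. After inverting a root vector $e$, Zhelobenko's map $q$ is characterized by the congruence $e^{-1}x\equiv q(x)e^{-1}$. Multiplicativity follows by applying this congruence twice. The same congruence gives the invariance property behind the braid relations. The proof uses no extremal projector and needs no freeness, symmetrizability or growth assumption.

## 1. The theorem

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex Kac–Moody algebra or a finite-dimensional reductive Lie algebra. Denote its Chevalley generators by $e_i,h_i,f_i$, its simple roots by $\alpha_i$, and its Weyl group by $W=\langle s_i\rangle$. Let $m_{ij}$ be the order of $s_is_j$.

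Let $A$ be an associative algebra containing $U(\mathfrak g)$, and write $\hat g(x)=[g,x]$. We assume only:

**(H)** The adjoint action of $\mathfrak h$ on $A$ is diagonalizable, and all $\hat e_i,\hat f_i$ are locally nilpotent on $A$.

The *admissible* algebras of [KO] satisfy (H). They are also required to have the form $\mathcal V\otimes U(\mathfrak g)$ for an ad-stable subspace $\mathcal V$.

For $\mu\in\mathfrak h^*$, let $\tau_\mu$ be the automorphism of $U(\mathfrak h)$ with $\tau_\mu(t)=t+\mu(t)$ for $t\in\mathfrak h$. Let $D$ be obtained from $U(\mathfrak h)$ by inverting all $h_\gamma+k$, where $h_\gamma$ is a real coroot and $k\in\mathbb Z$. Further nonzero denominators, for example those attached to imaginary roots, are allowed provided $D$ remains stable under $W$ and under $\tau_{\pm\mu}$ for all weights $\mu$ of $A$. Stability under these shifts is what makes $A'=A\otimes_{U(\mathfrak h)}D$ an algebra. Put
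$$M=A'/A'\mathfrak n,\qquad Z=\{m\in M:\mathfrak nm=0\}.$$
Thus $Z$ is the normalizer of $A'\mathfrak n$ modulo $A'\mathfrak n$, the *Mickelsson algebra*, and $M$ is a right $Z$-module.

Let $T_i$ be any automorphisms of $A$ that preserve $\mathfrak g$, act on $\mathfrak h$ as $s_i$, and satisfy the braid relations. One such choice is $T_i=\exp(\hat e_i)\exp(-\hat f_i)\exp(\hat e_i)$ [T]. The shifted action of $W$ on $D$ is given by $s_i\circ d=\tau_{\alpha_i}(s_id)$. The *Zhelobenko operators* are
$$\check q_i(xd)=\sum_{n\ge0}(-1)^n\,\hat e_i^{\,n}(T_ix)\,f_i^n\,\frac{s_i\circ d}{n!\,h_i(h_i-1)\cdots(h_i-n+1)}\qquad(x\in A,\ d\in D).\tag{1}$$

**Theorem.** *Assume* (H).

1. *Formula* (1) *defines operators on $M$, and $\check q_i(dxd')=(s_i\circ d)\,\check q_i(x)\,(s_i\circ d')$ for $d,d'\in D$.*
2. *$\check q_i(Z)\subset Z$, and $\check q_i(xz)=\check q_i(x)\check q_i(z)$ for $x\in M$, $z\in Z$.*
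3. *$\check q_i^{\,2}(z)=(h_i+1)^{-1}\,T_i^2(z)\,(h_i+1)$ for $z\in Z$. In particular, $\check q_i$ is an algebra automorphism of $Z$.*
4. *If $i\ne j$ and $m_{ij}<\infty$, then $\check q_i\check q_j\check q_i\cdots=\check q_j\check q_i\check q_j\cdots$ on all of $M$, with $m_{ij}$ factors on each side.*

### Earlier work

The operators and their cocycle property go back to Zhelobenko [Zh]. For admissible $A$ and symmetrizable $\mathfrak g$ of finite growth, the Theorem is the main result of Khoroshkin and Ogievetsky [KO, Propositions 6.1, 6.2 and Corollary 6.3]. They note that their proof of multiplicativity "is not short and requires calculations with the extremal projector". It passes through a double coset algebra and a cancellation in a double series. Their proof of the braid relations uses two systems of free generators of $Z$ and a simultaneous induction on four identities.

The later treatments [KNV, KO2, KS, B] quote these results. I know of no other proof in this generality.

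For intertwining operators of Verma modules, which correspond to smash products $A$, Tarasov–Varchenko [TV] and Etingof–Varchenko [EV] construct the dynamical Weyl group in another way. They restrict to Verma submodules at large dominant weights, use the Verma identities, and continue rationally in the weight. That construction acts on singular vectors rather than on all of $M$, and its identification with a series is a separate computation.

### What is new

The new ingredient is the description (5) below of Zhelobenko's map as a conjugation. It replaces the double series calculation by one line, and the simultaneous induction by Step 1 of Section 4. No structure theory of $Z$ is needed, which is why (H) suffices.

The bimodule $A'[e^{-1}]/A'$ behind (5) comes from Arkhipov's twisting functors [Ar, AL]. Lemma 1 is a universal form of the fact that twisting takes generic Verma modules to Verma modules. Comparing singular vectors by their leading terms is a standard idea, used in [KO, EV]. The hypergeometric evaluation in Section 3 is of the kind used in [TV, KNV].

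No result of these papers is used in the proof. We use only Ore localization, the PBW theorem, basic facts on roots and $\mathfrak{sl}_2$-modules [K, Chapter 3], the Casimir element, and the Chu–Vandermonde identity. The quantum analogues, announced without proofs in [KO, §9], are not treated here.

## 2. Conjugation by $e$

Fix a real root $\alpha$ with $\mathfrak{sl}_2$-triple $(e,h,f)$. The operators $\hat e,\hat f$ are locally nilpotent on $A$, by conjugation to a simple root. Fix also a subspace $\mathfrak u\subset\mathfrak g$ stable under $\hat e$, $\hat f$ and $\operatorname{ad}\mathfrak h$. In Sections 2 and 3 put
$$I=A'e+A'\mathfrak u,\qquad I^-=A'f+A'\mathfrak u,\qquad M=A'/I,\qquad M^-=A'/I^-.$$
Let $Z\subset M$ and $Z^-\subset M^-$ be the algebras of elements killed by $I$ and $I^-$ respectively.

The main case is $\alpha=\alpha_i$ and $\mathfrak u=\mathfrak u_i$, the sum of the positive root spaces other than $\mathbb Ce_i$. Then $M$ and $Z$ are those of Section 1.

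Since $\hat e$ is locally nilpotent on $A$ and $eD=De$, the powers of $e$ form a two-sided denominator set in $A'$ (cf. [Ma, §4]). Let $E=A'[e^{-1}]$. We use the same letters for elements and their images in localizations and quotients.

Left and right multiplication by $e$ commute and differ by $\hat e$. So, for $x\in A$ and any $r\in\mathbb Z$, the binomial theorem gives the finite expansions
$$e^rx=\sum_{n\ge0}\binom rn\hat e^{\,n}(x)\,e^{r-n},\qquad xe^r=\sum_{n\ge0}(-1)^n\binom rn e^{r-n}\,\hat e^{\,n}(x).\tag{2}$$
In particular,
$$E\mathfrak k=\sum_{n\ge0}A'\,\mathfrak k\,e^{-n-1}\quad\text{for every $\hat e$-stable subspace }\mathfrak k\subset\mathfrak g.\tag{3}$$

Write $\equiv$ for congruence modulo the left $A'$-submodule
$$K=A'+EI^-=A'+Ef+E\mathfrak u\ \subset\ E.$$
Put $u_n=f^n\cdot\bigl(n!\,h(h-1)\cdots(h-n+1)\bigr)^{-1}$, so that $u_0=1$.

**Lemma 1.** *The map $x\mapsto xe^{-1}$ induces an isomorphism of left $A'$-modules $M\to E/K$. Moreover, $e^{-n-1}\equiv u_ne^{-1}$ for all $n\ge0$.*

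*Proof.* The map is well defined because $Ie^{-1}\subset A'+E\mathfrak u$ by (3). For $n\ge1$ we have
$$fu_{n-1}=n(h+n+1)\,u_n,\qquad e^{-n}f=fe^{-n}-n(h+n+1)\,e^{-n-1}.\tag{4}$$
The first identity follows from $f^nh=(h+2n)f^n$. The second is (2) with $x=f$. Since $n(h+n+1)$ is invertible, induction gives $e^{-n-1}\equiv u_ne^{-1}$. Hence the map is surjective.

For injectivity we construct a left inverse. From $[e,f^n]=nf^{n-1}(h-n+1)$ we get $eu_n=u_{n-1}$ in $M$. Therefore
$$\pi(xe^{-n-1})=xu_n\qquad(x\in A',\ n\ge0)$$
is unchanged when $(x,n)$ is replaced by $(xe,n+1)$. It thus defines an $A'$-linear map $\pi:E\to M$.

This map kills $A'$, since $\pi(1)=eu_0=0$. It kills $Ef$ by (4). It kills $E\mathfrak u$ by (3), since $\mathfrak u\,u_n\subset A'\mathfrak u$. So $\pi$ factors through $E/K$, and $\pi(xe^{-1})=x$. ∎

As $e^{-1}I^-\subset K$, Lemma 1 allows us to **define** a linear map $q:M^-\to M$ by
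$$\boxed{\,e^{-1}x\equiv q(x)\,e^{-1}.\,}\tag{5}$$

**Proposition 2.**

(a) *For $x\in A$ we have $q(x)=\sum_{n\ge0}(-1)^n\hat e^{\,n}(x)\,u_n$. Also $q(dxd')=\tau_\alpha(d)\,q(x)\,\tau_\alpha(d')$ for $x\in M^-$ and $d,d'\in D$. Thus $q$ is Zhelobenko's map.*

(b) *$q(eM^-)=0$ and $q(M^-)=\{m\in M:em=0\}$.*

(c) *If an $\hat e$-stable subspace $\mathfrak k\subset\mathfrak g$ kills $x\in M^-$, then it kills $q(x)$.*

(d) *$q(Z^-)\subset Z$, and $q(xy)=q(x)q(y)$ for $x\in M^-$, $y\in Z^-$.*

*Proof.* We compute with representatives in $A'$.

(a) By (2) and Lemma 1,
$$e^{-1}x=\sum_n(-1)^n\hat e^{\,n}(x)\,e^{-n-1}\equiv\sum_n(-1)^n\hat e^{\,n}(x)\,u_n\,e^{-1}.$$
The second claim follows from $DKD\subset K$ and $e^{-1}d=\tau_\alpha(d)e^{-1}$.

(b) Both $q(ex)e^{-1}$ and $e\,q(x)e^{-1}$ are congruent to $x$, which lies in $A'\subset K$. So $q(ex)=e\,q(x)=0$. Conversely, if $em\in xe+A'\mathfrak u$, then $me^{-1}\equiv e^{-1}x$ by (3), that is, $m=q(x)$.

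(c) By (3), $\mathfrak k\,e^{-1}x\subset E\mathfrak kx\subset EI^-\subset K$.

(d) The inclusion follows from (b) and from (c) with $\mathfrak k=\mathfrak u$. Since $I^-y\subset I^-$, we have $Ky\subset K$. Hence
$$e^{-1}xy\equiv q(x)\,e^{-1}y\equiv q(x)\,q(y)\,e^{-1}.\qquad∎$$

## 3. Inversion

Let $q^-:M\to M^-$ be the same construction for the triple $(f,-h,e)$.

**Proposition 3.** *For $z\in Z$ we have $qq^-(z)=(h+1)^{-1}z\,(h+1)$. The map $q:Z^-\to Z$ is an algebra isomorphism.*

*Proof.* By (H), $A$ is spanned by $\hat h$-eigenvectors $v$ lying in finite-dimensional irreducible $\mathfrak{sl}_2$-submodules. By Proposition 2(a,b), $Z\subset q(A)D$. Both sides of the formula are right $D$-linear maps on $M$, so it suffices to check it on the elements $q(v)$.

Say that $v$ has *type* $(a,b)$ if $a,b$ are maximal with $\hat e^{\,a}v\ne0$ and $\hat f^{\,b}v\ne0$. Write $(t)_n=t(t+1)\cdots(t+n-1)$. Then
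$$[h,v]=(b-a)v,\qquad \hat f^{\,n}\hat e^{\,n}v=(-1)^n(-a)_n(b+1)_n\,v.$$
Modulo $fA'$ we may replace $xf^n$ by $(-1)^n\hat f^{\,n}(x)$. So, modulo $fM$, the element $q(v)$ equals $v\,c_{a,b}(h)$, where
$$c_{a,b}(h)=\sum_{n=0}^a\frac{(-a)_n(b+1)_n}{n!\,(-h)_n}=\frac{(-h-b-1)_a}{(-h)_a}.$$
The last equality is the Chu–Vandermonde identity. Since $q^-$ kills $fM$, we obtain the first of the following formulas, and the second follows by symmetry:
$$q^-q(v)=q^-(v)\,c_{a,b}(h-2),\qquad qq^-(v)=q(v)\,c_{b,a}(-h-2).\tag{6}$$
Apply $q$ to the first formula and substitute the second:
$$qq^-\bigl(q(v)\bigr)=q(v)\,\frac{(h-a+1)_b}{(h+2)_b}\cdot\frac{(h+b-a+2)_a}{(h-a+1)_a}=q(v)\,\frac{h+1}{h+b-a+1}.$$
Indeed, among the factors $h+k$ with $1-a\le k\le b+1$, the numerator omits only $k=b-a+1$ and the denominator omits only $k=1$. As $q(v)$ has $\hat h$-weight $b-a$, the result equals $(h+1)^{-1}q(v)(h+1)$.

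Thus $qq^-$ is bijective on $Z$. By symmetry $q^-q$ is bijective on $Z^-$, so $q:Z^-\to Z$ is bijective. It is multiplicative by Proposition 2(d). ∎

## 4. Proof of the Theorem

### Parts 1–3

Take $\alpha=\alpha_i$ and $\mathfrak u=\mathfrak u_i$. The automorphism $T_i$ preserves $\mathfrak u_i$ and sends $(e,h,f)$ to $(cf,-h,c^{-1}e)$ for some scalar $c\neq0$. So it interchanges $M$ with $M^-$ and $Z$ with $Z^-$.

By Proposition 2(a), $\check q_i=qT_i$ and $T_iq=q^-T_i$. Parts 1 and 2 are now Proposition 2(a,d). Part 3 follows from Proposition 3, because $\check q_i^{\,2}=qq^-T_i^2$.

### Part 4

For a reduced word $\mathbf k=(k_1,\dots,k_l)$ in the letters $i,j$, representing $w\in W$, put
$$Q_{\mathbf k}=\check q_{k_1}\cdots\check q_{k_l},\qquad T_w=T_{k_1}\cdots T_{k_l},\qquad \mathfrak n_w=\mathfrak n\cap T_w\mathfrak n_-.$$
Let $R(w)$ be the set of roots of the subalgebra $\mathfrak n_w$. If $\mathbf k=(k,\mathbf k')$ and $w=s_kw'$, then
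$$R(w)=\{\alpha_k\}\sqcup s_kR(w').\tag{7}$$
We must show that the two reduced words for the longest element of $\langle s_i,s_j\rangle$ give the same operator. We will see that they produce singular vectors with the same leading term.

**Step 1: $\mathfrak n_w$ kills $Q_{\mathbf k}(M)$.** Use induction on the length. By (7), $\mathfrak n_w=\mathbb Ce_k\oplus\mathfrak k$, where
$$\mathfrak k=T_k\mathfrak n_{w'}=\mathfrak n_w\cap\mathfrak u_k.$$
The second expression shows that $\mathfrak k$ is $\hat e_k$-stable. The first shows, by induction, that it kills $T_kQ_{\mathbf k'}(M)$. Now apply Proposition 2(b,c).

**Step 2: reduction to a smash product.** Since $Q_{\mathbf k}(xd)=Q_{\mathbf k}(x)(w\circ d)$, it suffices to compare the two operators on weight vectors of $A$.

Let $V$ be a second copy of the algebra $A$. Form the smash product $B=V\otimes U(\mathfrak g)$, in which $gv-vg=\hat g(v)$ for $g\in\mathfrak g$ and $v\in V$. It satisfies (H) and carries the automorphisms $T_k\otimes T_k$. Multiplication $B\to A$ is a homomorphism that maps $V$ onto $A$, and by (1) it intertwines the operators $\check q_k$.

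So it suffices to compare the two operators on weight vectors $v\in V_\mu$, inside
$$B'/B'\mathfrak n=V\otimes U(\mathfrak n_-)\otimes D.$$

**Step 3: the leading term.** Let $\mathfrak s$ be the rank two semisimple Lie algebra generated by $e_i,f_i,e_j,f_j$. It is stable under $T_i$ and $T_j$. Let
$$N=U(\mathfrak s\cap\mathfrak n_-)\otimes D=\bigoplus_\nu N_{-\nu}$$
be its universal Verma module over $D$, graded by adjoint weight. Then $V\otimes N$ is the image of $V\,U(\mathfrak s)\,D$ in $B'/B'\mathfrak n$. For $k\in\{i,j\}$, the element $e_k$ acts on it by $\hat e_k\otimes1+1\otimes e_k$.

Formula (1) and the Leibniz rule give
$$\check q_k(V_\lambda\otimes N)\subset\sum_{n\ge0}V_{s_k\lambda+n\alpha_k}\otimes N,\qquad \check q_k(v)\in T_kv\otimes1+\sum_{n>0}V_{s_k\mu+n\alpha_k}\otimes N.$$
Also, $\check q_k$ transforms total weights by $s_k$. By (7) and induction,
$$Q_{\mathbf k}(v)\in T_wv\otimes1+\sum_\nu V_{w\mu+\nu}\otimes N_{-\nu},\tag{8}$$
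where $\nu$ runs over nonempty sums of elements of $R(w)$. In particular, every such $\nu$ is nonzero.

**Step 4: uniqueness.** Let $w$ be the longest element of $\langle s_i,s_j\rangle$, and let $\delta$ be the difference of the two vectors $Q_{\mathbf k}(v)$. Step 1 gives $e_i\delta=e_j\delta=0$. By (8), $\delta=\sum_{\nu\ne0}\delta_\nu$ with $\delta_\nu\in V\otimes N_{-\nu}$.

Suppose $\delta\ne0$, and choose $\nu$ of minimal height with $\delta_\nu\ne0$. For $k=i,j$, the component of $e_k\delta$ in $V\otimes N_{-\nu+\alpha_k}$ is $(1\otimes e_k)\delta_\nu$. Hence $N_{-\nu}$ contains a vector $y\ne0$ killed by $e_i$ and $e_j$.

The Casimir element of $\mathfrak s$ acts on $N$ as right multiplication by the polynomial $p(\lambda)=(\lambda,\lambda+2\rho)$, where the form and $\rho$ are those of $\mathfrak s$. On the singular vector $y$ it also acts as left multiplication by $p$. Thus
$$y\,(p-\tau_{-\nu}p)=0.$$
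But $p(\lambda)-p(\lambda-\nu)=2(\lambda+\rho,\nu)-(\nu,\nu)$ is a nonzero polynomial, and $N$ is free over the domain $D$. This contradiction gives $\delta=0$ and completes the proof of the Theorem. ∎

## 5. The other formulations in [KO]

This section is not needed for the Theorem. It shows that the companion statements of [KO] follow too.

**Arbitrary real roots.** Let $\mathfrak m$ be a Weyl conjugate of $\mathfrak n$ for which $\alpha$ is simple. Take for $\mathfrak u$ the sum of the other root spaces of $\mathfrak m$. Then $q$ is the map $q_{\alpha,\mathfrak m}$ of [KO], and Proposition 2(d) is their Theorem 4.

By Proposition 2(a), the $T_w$ permute these maps by conjugation. So their product along a reduced word $\mathbf k$, starting from $\mathfrak n$, is $Q_{\mathbf k}T_w^{-1}$. Any two reduced words for $w$ are connected by braid moves, so part 4 shows that this product depends only on $w$. This is Zhelobenko's cocycle property.

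**The double coset algebra.** Take $\mathfrak u=0$. The double coset algebra is by definition $M^-/eM^-$ with product $x\diamond y=x\,P(y)$, where $P$ is the projection of $M^-$ onto $Z^-$ along $eM^-$. By Proposition 2(b), $qP=q$. Hence $q(x\diamond y)=q(x)q(y)$, and Proposition 3 shows that $q:M^-/eM^-\to Z$ is an isomorphism. This is [KO, Theorem 3].

**Right ideals.** For the Mickelsson algebra of the right ideal $\mathfrak n_-A'$ [KO, §7], apply the Theorem to $A^{\mathrm{op}}$, with $U(\mathfrak g)$ embedded through the Chevalley anti-involution.

**The dynamical Weyl group.** Let $A=\mathcal V\otimes U(\mathfrak g)$ be admissible, with $T_i\mathcal V=\mathcal V$. For $m\in M=\mathcal V\otimes U(\mathfrak n_-)\otimes D$, let $\langle m\rangle$ be its component in $\mathcal V\otimes1\otimes D$. Suppose $z\in Z$ and $\langle z\rangle=\sum_rv_rd_r$, with $v_r\in\mathcal V$ of type $(a_r,b_r)$ for $\alpha_i$. Then
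$$\langle\check q_iz\rangle=\sum_rT_i(v_r)\cdot s_i\circ\bigl(c_{a_r,b_r}(h_i)\,d_r\bigr).\tag{9}$$

To see this, let $L\subset M$ be the image of $\mathcal V\,\mathfrak u_i^-\,U(\mathfrak g)D$, where $\mathfrak u_i^-$ is opposite to $\mathfrak u_i$. It is stable under $e_i$ and $\check q_i$, and $\langle L\rangle=0$. Since $e_iu_n=u_{n-1}$, an $e_i$-invariant element of $M/L=\bigoplus_n\mathcal V\otimes u_nD$ is determined by its term with $n=0$. So $z\in\sum_rq(v_r)d_r+L$. For $v$ of type $(a,b)$, the vector $T_iv$ has type $(b,a)$, and (6) gives
$$\check q_i(q(v))=qq^-(T_iv)=q(T_iv)\,c_{a,b}(-h_i-2).$$
This proves (9).

Finally,
$$v\,c_{a,b}(h)=\prod_{j=1}^a\frac{h+1+j}{h-b+j}\;v.$$
At $h=\lambda$ this is the factor of the dynamical Weyl group in [EV, §§3.3–3.4]. So (9) is the dynamical Weyl group action, up to the choice of the lift of $s_i$.
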